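\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\dk}{\frac{d^dk}{(2\pi)^d}}

\title{The Atick-Witten free energy from deformed Poincar\'e symmetry:\\
finite regions, spin and interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gas with deformed Poincar\'e symmetry is known to have the Atick-Witten free energy $F\simeq\Lambda VT^2$, if one assumes a semiclassical rule for the cells of phase space. We derive the $T^2$ law from the quantum theory, with non-commuting coordinates, for any spin and mass, in any dimension $d\geq2$, and for containers of arbitrary shape and size. The volume $V$ is replaced by a quantum volume, given by a trace over principal series representations of the Lorentz group. The semiclassical formula is recovered for large containers, uniformly in the temperature, and fails for small ones. We then prove that the law survives a class of repulsive interactions of arbitrary strength, and we determine its coefficient. When the interaction couples to the energy, the result has a convergent expansion whose $k$-th term scales as $T^2(g^2T^2)^{k-1}$. This is the dependence on the temperature found by Atick and Witten at genus $k$.
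\end{abstract}

\section{Introduction}

The fate of string theory above the Hagedorn temperature is still unknown. One of the few quantitative clues is the high temperature limit of the closed string free energy. Atick and Witten~\cite{AW} found that, in string units, genus $k$ contributes
\begin{equation}\label{AWk}
F_k(T)\sim V\,T^2\,(g^2T^2)^{k-1}\,,
\end{equation}
where $V$ is the spatial volume and $g$ the coupling. The one-loop term thus grows as in a field theory with one space dimension, whatever the actual number $d$.

Maggiore~\cite{MM}, building on an observation of Kalyana Rama~\cite{KR}, proposed that this behavior signals a deformation of Poincar\'e symmetry by a length $a$. In the deformed theory a particle obeys~\cite{MM1,MM3}
\begin{equation}\label{alg}
[x_i,x_j]=-ia^2J_{ij}\,,\qquad [x_i,p_j]=i\delta_{ij}f\,,\qquad [p_i,p_j]=0\,,
\end{equation}
and its Hamiltonian $H\geq0$ is fixed by
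\begin{equation}\label{disp}
f=\sqrt{1+a^2({\bf p}^2+m^2)}=\cosh aH\,.
\end{equation}
If each state is assigned a cell of volume $(2\pi f)^d$, an ideal gas with $n_s$ spin states and zero chemical potential has the free energy
\begin{equation}\label{Fsc}
F_{\rm sc}(T)=-n_sVT\int\frac{d^dp}{(2\pi f)^d}\,\varphi(H/T)\,,\qquad \varphi(s)=\mp\log(1\mp e^{-s})\,,
\end{equation}
with the upper signs for bosons. At large $T$ this becomes $\Lambda VT^2$, where
\begin{equation}\label{Lambda}
\Lambda=-n_s\kappa\zeta\,,\qquad \kappa=\frac{\Omega_d}{(2\pi)^da^{d-1}}\,,\qquad \zeta=\int_0^\infty\varphi(s)\,ds\,.
\end{equation}
Here $\Omega_d$ is the area of the unit sphere $S^{d-1}$, and $\zeta$ is $\pi^2/6$ for bosons and $\pi^2/12$ for fermions.

This argument leaves three points open. The counting of states is postulated, and the commutator of the coordinates plays no role in it. The volume $V$ is not defined, since non-commuting coordinates cannot all be restricted to a given set. Finally the gas is free, so only the term $k=1$ of \eq{AWk} is reproduced. The later work on deformed statistical mechanics in bounded regions that we know of relies on the same kind of rule, see e.g.\ refs.~\cite{CMOT,Fityo,IL}.

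In this paper we address the three points without any semiclassical assumption. In sect.~\ref{sect.qm} we define a container as a spectral projector of a function of the coordinates, and we determine the asymptotic distribution of its energy levels. The main tool is an exact formula for traces, which shows that at large momenta the $x_i$ reduce to operators on a sphere, depending on one real parameter.

In sect.~\ref{sect.free} we deduce that, for a container of fixed size,
\begin{equation}\label{main1}
\lim_{T\to\infty}\frac{F(T)}{T^2}=\Lambda\,\cV\,,
\end{equation}
where the quantum volume $\cV$ is given by \eq{qvol}. This holds for every spin and mass, and requires no symmetry of the container. The ratio $\cV/V$ tends to zero for containers much smaller than $a$, and to one for large containers. In sect.~\ref{sect.tl} we show that in the latter limit $F/F_{\rm sc}\to1$ uniformly in the temperature, which establishes the result of refs.~\cite{MM,KR}.

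In sect.~\ref{sect.int} we add repulsive interactions, coupled to the local particle number and to the local energy. We prove that $F/T^2$ still has a finite non-zero limit, given by the variational formula~(\ref{main3}). For a coupling $g$ to the energy the limit is taken at fixed $gT$, and it is analytic in $g^2T^2$ near zero. Its expansion has the form (\ref{AWk}) at all orders.

These are statements about the system (\ref{alg}, \ref{disp}). The further proposal of ref.~\cite{MM}, that this system emerges from the condensation of world-sheet vortices, is neither used nor proved here.

\section{The quantum mechanics of deformed Poincar\'e symmetry}\label{sect.qm}

\subsection{Coordinates as boosts and the definition of a container}\label{sect.def}

Let $d\geq2$ and $m\geq0$. As observed in ref.~\cite{MM}, the operators $x_i/a$, $J_{ij}$, $p_i$ and $p_0=f/a$ generate an ordinary Poincar\'e algebra of mass $M=(m^2+a^{-2})^{1/2}$, in which the $x_i/a$ are the boosts. The algebra is consistent for all spins~\cite{FM}, and we can use the standard massive representations~\cite{Foldy}. The wave functions $\psi(p)$ have $n_s$ components and are square integrable with respect to $d\mu=d^dp/f$. The coordinates are
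\begin{equation}\label{x}
x_i=if\frac{\partial}{\partial p_i}+a\,\frac{S_{ij}p_j}{p_0+M}\,,
\end{equation}
where the $S_{ij}$ generate a unitary $n_s$-dimensional representation of the rotations.

A plane wave is therefore a finite boost. If $\Gamma_k$ is the boost of rapidity vector $ak$,
\begin{equation}\label{boost}
(e^{ik\cdot x}\psi)(p)=D(k,p)\,\psi(\Gamma_{-k}p)\,.
\end{equation}
The unitary matrix $D$ is the ordered exponential of the spin term of \eq{x} along the boost. It is useful to label the momenta by $\beta={\bf p}/p_0$, on which boosts act projectively. Since ${\bf p}/(p_0+M)=\beta/(1+\sqrt{1-\beta^2})$, the matrix $D$ depends only on $ak$ and $\beta$, and is continuous on the \emph{closed} ball $|\beta|\leq1$.

From \eq{disp} we have $f\,\partial H/\partial p_i=p_i/\sqrt{{\bf p}^2+m^2}$, so that
\begin{equation}\label{lip}
|H(\Gamma_kp)-H(p)|\leq|k|\,.
\end{equation}
We also need the measure $d\nu=d^dp/(2\pi f)^d$. If $n(E)$ is the $\nu$-measure of the set $H<E$, then above threshold
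\begin{equation}\label{dos}
n'(E)=\kappa\,|\beta|^{d-2}\tanh aE\leq\kappa\,,
\end{equation}
and $n'(E)\to\kappa$ as $E\to\infty$.

To a real Schwartz function $U$ on $\mathbb R^d$, with Fourier transform $\tilde U$, we associate the Weyl-ordered operator
\begin{equation}
U(x)=\int\dk\,\tilde U(k)\,e^{ik\cdot x}\,.
\end{equation}
It is bounded and self-adjoint. By \eq{lip} it preserves the domain of $H$, and
\begin{equation}\label{comm}
\|[H,U(x)]\|\leq\int\dk\,|k|\,|\tilde U(k)|\,.
\end{equation}
We will use repeatedly the elementary bound $\|[\chi(A),B]\|\leq C_\chi\|[A,B]\|$, for $A$ self-adjoint and $\chi$ smooth with compact support. It follows by writing $\chi(A)$ as a Fourier integral and using $\|[e^{itA},B]\|\leq|t|\,\|[A,B]\|$.

Classically, a container is a region $U>w$ with $w>0$. Every bounded open set with smooth boundary has this form, and we denote the volume by $V$. We define the quantum container by the projector
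\begin{equation}\label{P}
P=\theta(W-w)\,,\qquad W=U(x)\,,
\end{equation}
where $\theta$ is the step function, with $\theta(0)=0$. Let $\cD$ be the set of states in the range of $P$ and in the domain of $H$. It is dense in the range of $P$, because $b(W)$ maps the domain of $H$ into $\cD$ whenever $b$ is smooth and vanishes below $w$. The confined Hamiltonian is the Friedrichs extension of $PHP$ from $\cD$, which is the usual definition of a hard wall. By the min-max principle, the number $N(E)$ of its levels below $E$ is the largest dimension of a subspace of $\cD$ on which $\langle H\rangle<E$.

\subsection{Traces: the phase space rule as an exact formula}\label{sect.trace}

Given two momenta $p$ and $q$, there is exactly one $k$ such that $q=\Gamma_{-k}p$. Indeed a boost preserves the transverse components, so $k$ must be along ${\bf p}-{\bf q}$. Writing $p$ and $q$ as boosts of the midpoint $\Gamma_{-k/2}p$ gives
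\begin{equation}\label{kpq}
\frac{k}{|k|}\tanh\frac{\xi}{2}=\frac{{\bf p}-{\bf q}}{p_0+q_0}\,,\qquad \xi\equiv a|k|\,.
\end{equation}
To find the Jacobian we write $\Gamma_{-k}=e^Y$ and use
\begin{equation}
\delta e^{Y}=e^{Y/2}\Big(\int_{-1/2}^{1/2}dt\,e^{tY}\,\delta Y\,e^{-tY}\Big)e^{Y/2}\,.
\end{equation}
A variation $\delta k$ thus acts at the midpoint as an infinitesimal boost. Its component along $k$ is unchanged, and the other $d-1$ are multiplied by $\sinh(\xi/2)/(\xi/2)$. An infinitesimal boost displaces a momentum by $f$ times its parameter, and $\mu$ is invariant. Hence $d\mu(q)=j(k,\beta)f(p)^{d-1}d^dk$, with
\begin{equation}\label{jac}
j(k,\beta)=\left[\frac{\sinh(\xi/2)}{\xi/2}\Big(\cosh\frac\xi2-\frac{k\cdot\beta}{|k|}\sinh\frac\xi2\Big)\right]^{d-1}
\geq\Big(\frac{1-e^{-\xi}}{\xi}\Big)^{d-1}\geq(1+\xi)^{1-d}\,.
\end{equation}
The lower bound is polynomial in $k$ and independent of the momentum. This is what makes all the estimates below uniform in the energy.

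The kernel of $U(x)$ with respect to $\mu$ is then
\begin{equation}\label{kernel}
U(p,q)=\frac{\tilde U(k)\,D(k,p)}{(2\pi)^d\,j(k,\beta)\,f(p)^{d-1}}\,.
\end{equation}
It is smooth, and on the diagonal $k=0$. For any bounded real $\chi$ with compact support we therefore get
\begin{equation}\label{exact}
\Tr\,[\chi(H)U(x)\chi(H)]=n_s\int\frac{d^dx\,d^dp}{(2\pi f)^d}\,U(x)\,\chi(H)^2\,.
\end{equation}
Thus the rule for the cells holds exactly for Weyl-ordered observables, for every spin. This does not yet count the states in a container, because $P$ is not a Weyl-ordered characteristic function and does not commute with $H$.

Let $Q_E=\theta(E-H)$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. Integrating the square of the kernel and using eqs.~(\ref{dos}) and (\ref{jac}), we find
\begin{align}
\|Q_EU(x)\|_2^2&\leq n_s\kappa E\int\dk\,(1+\xi)^{d-1}|\tilde U(k)|^2\,,\label{HS1}\\
\|[Q_E,U(x)]\|_2^2&\leq2n_s\kappa\int\dk\,|k|\,(1+\xi)^{d-1}|\tilde U(k)|^2\,.\label{HS2}
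\end{align}
In the second line the left-hand side equals $2\|Q_EU(x)(1-Q_E)\|_2^2$, and by \eq{lip} only momenta with $E-|k|\leq H<E$ contribute.

A first consequence is a bound on the number of levels. A normalized state with $\langle H\rangle<E$ has $\langle Q_{2E}\rangle\geq1/2$, and $P\leq W^2/w^2$. Therefore
\begin{equation}\label{apriori}
N(E)\leq2\Tr\,(Q_{2E}PQ_{2E})\leq\frac{2}{w^2}\|Q_{2E}W\|_2^2\leq CE\,.
\end{equation}
In particular the spectrum is discrete and its lowest level is strictly positive.

Consider now a product $A=U_1(x)\cdots U_n(x)$ with $n\geq2$. By \eq{HS1}, $\chi(H)A\chi(H)$ is a product of two Hilbert-Schmidt operators, so its trace is obtained by composing the kernels. We use \eq{kernel} for the first factor and \eq{boost} for the others, and obtain
\begin{equation}\label{tA}
\Tr\,[\chi(H)A\chi(H)]=\int d\nu\,\chi(H)^2\,t_A(\beta)\,,\qquad
t_A(\beta)=\int\prod_{l=2}^n\frac{d^dk_l\,\tilde U_l(k_l)}{(2\pi)^d}\;\frac{\tilde U_1(k_1)}{j(k_1,\beta)}\,\tr{\sf D}\,.
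\end{equation}
Here $k_1$ is fixed by $\Gamma_{-k_1}p=\Gamma_{k_2}\cdots\Gamma_{k_n}p$, and ${\sf D}$ is the product of the $n$ matrices $D$ along this closed path.

The right-hand side of \eq{kpq} is homogeneous of degree zero in the momenta. At fixed $k_2,\dots,k_n$ it is therefore a continuous function of $\beta$ on the closed ball. So is $k_1$, except at points of the boundary where the two momenta are antiparallel. Near these points $|k_1|\to\infty$, and $\tilde U_1/j\to0$ by \eq{jac}. Since $\tilde U_1/j$ is bounded and $|\tr{\sf D}|\leq n_s$, dominated convergence shows that \emph{$t_A$ is continuous on $|\beta|\leq1$}.

\subsection{Large momenta and the quantum volume}\label{sect.vol}

Large energies correspond to $|\beta|\to1$. If $\bar t_A$ is the average of $t_A$ over the unit sphere, eqs.~(\ref{dos}) and (\ref{tA}) give
\begin{equation}\label{limit}
\lim_{T\to\infty}\frac1T\Tr\,[\chi(H/T)A\chi(H/T)]=\kappa\,\bar t_A\int_0^\infty\chi(s)^2\,ds\,.
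\end{equation}

To identify $\bar t_A$, we set $M=0$ and $f=a|{\bf p}|$ in \eq{x}. The derivation of \eq{tA} is unchanged, but now $|\beta|=1$ for all momenta and the coordinates commute with the dilatations of ${\bf p}$. Writing ${\bf p}=e^t\beta$, we can diagonalize the dilatations with the Fourier modes $e^{-(d-1)t/2}e^{-iyt/a}$, $y\in\mathbb R$. On each mode the coordinates act as
\begin{equation}\label{xy}
x_i(y)=y\,\beta_i+a\Big(i\nabla_i-i\,\frac{d-1}{2}\,\beta_i+S_{ij}\beta_j\Big)
\end{equation}
on $n_s$-component functions of $\beta\in S^{d-1}$, where $\nabla$ is the gradient on the sphere. These are the boosts of the principal series of the Lorentz group, multiplied by $a$.

Let $A(y)$ be the operator obtained from $A$ by replacing $x$ with $x(y)$. We can compute the trace of the massless operator $A$ over a unit interval of $t$ in two ways. By \eq{tA}, with $d\nu=dt\,d\Omega/(2\pi a)^d$, it is $\kappa\bar t_A/a$. By the Plancherel formula in $t$, it is $\int dy\,\Tr A(y)/(2\pi a)$. Hence
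\begin{equation}\label{tau}
\kappa\,\bar t_A=\tau(A)\,,\qquad \tau(A)\equiv\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,\Tr A(y)\,.
\end{equation}
The trace $\tau$ does not depend on the mass, and makes sense for non-smooth functions of $W$ as well. We write $\Vol A=\tau(A)/(n_s\kappa)$. With $P(y)=\theta(W(y)-w)$, the \emph{quantum volume} of the container is
\begin{equation}\label{qvol}
\cV=\Vol P=\frac{(2\pi a)^{d-1}}{n_s\Omega_d}\int_{-\infty}^\infty dy\;\rank P(y)\,.
\end{equation}
It is finite, because $\tau(P)\leq\tau(W^2)/w^2$.

When the container is kept fixed we assume that $w$ is \emph{regular}, meaning that it is an eigenvalue of $W(y)$ only for a set of $y$ of measure zero. Since $\tau(W^2)$ is finite, this excludes at most countably many values of $w>0$.

\subsection{Counting the states}\label{sect.count}

Let $h=H/T$. In view of sect.~\ref{sect.int}, we count the levels of the more general operator
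\begin{equation}\label{hc}
h_c=h+\sum_{j=1}^Jc_j\,u_j(\lambda_j+\gamma_jh)u_j\,.
\end{equation}
The $u_j=u_j(x)$ are Weyl-ordered real Schwartz functions, and $c_j,\lambda_j,\gamma_j\geq0$ are independent of $T$. The ideal gas corresponds to $c=0$. Let $N_c(e)$ be the number of levels of $h_c$ below $e$ in the container, defined through $\cD$ as before. We also introduce
\begin{equation}
h_c(s,y)=s+\sum_jc_j(\lambda_j+\gamma_js)\,u_j(y)^2\,,\qquad
\cN_c(e)=\int_0^\infty ds\int\frac{dy}{2\pi}\;{\sf n}_c(e;s,y)\,,
\end{equation}
where ${\sf n}_c$ is the number of eigenvalues below $e$ of $h_c(s,y)$ compressed to the range of $P(y)$. We will show that
\begin{equation}\label{weyl}
\lim_{T\to\infty}\frac{N_c(e)}{T}=\cN_c(e)\,.
\end{equation}

Two properties of $\cN_c$ will be used. First, $h_c(s+\delta,y)\geq h_c(s,y)+\delta$ for $\delta>0$, which gives
\begin{equation}\label{Nlip}
\cN_c(0)=0\,,\qquad 0\leq\cN_c(e+\delta)-\cN_c(e)\leq\delta\,\tau(P)\,.
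\end{equation}
Second, let $\cN'_c$ be the same function with $P(y)$ replaced by a larger or smaller projector $P'(y)$. Only $s<e$ contributes, so the min-max principle gives
\begin{equation}\label{Nproj}
|\cN'_c(e)-\cN_c(e)|\leq e\,|\tau(P'-P)|\,.
\end{equation}

The idea is to compare the container with a finite-dimensional space of states that have bounded $h$ and are nearly confined, as in Landau's method for band-limited functions~\cite{Landau}. Fix $s_0>0$ and $0<t<1$, and take a smooth function $0\leq b\leq1$ vanishing near zero. We set
\begin{equation}\label{Pi}
Q=\theta(s_0-h)\,,\qquad B=b(W)\,,\qquad \Pi=\theta(QB^2Q-t)\,,\qquad P'(y)=\theta(B(y)^2-t)\,.
\end{equation}
By \eq{HS1} the rank of $\Pi$ is $O(T)$. Let $N^\Pi_c(e)$ count the eigenvalues below $e$ of $h_c$ compressed to the range of $\Pi$. In app.~\ref{app} we prove that, for all but countably many $t$,
\begin{equation}\label{szego}
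\lim_{T\to\infty}\frac{N_c^\Pi(e)}{T}=\cN'_c(e)\qquad(e<s_0)\,.
\end{equation}
We always choose such a $t$. Note also that, by \eq{comm}, the commutators of $h$ with $B$ and $u_j$ have norm $O(1/T)$.

\medskip
For the lower bound we take $b=0$ below $w$, $b=1$ above $w+\eta$, and $t=1-\epsilon^2$. The space $\cK$ of the states $B\phi$, with $\phi$ in the range of $\Pi$, is contained in $\cD$. For a normalized $\phi$,
\begin{equation}
\|B\phi\|^2\geq1-\epsilon^2\,,\qquad \|(1-B)\phi\|^2\leq\langle\phi,(1-B^2)\phi\rangle\leq\epsilon^2\,.
\end{equation}
Commuting $h$ to the right we see that, for large $T$, both $\|h_c\phi\|$ and $\|h_cB\phi\|$ are bounded by a constant $C$. This constant is independent of $\epsilon$ and $\eta$, and is uniform for $c$ in a bounded set. Therefore
\begin{equation}
\langle B\phi,h_cB\phi\rangle\leq\langle\phi,h_c\phi\rangle+2C\epsilon\,.
\end{equation}
If $N_c^\cK$ counts the levels of $h_c$ compressed to $\cK$, we get $N_c^\cK(e)\geq N_c^\Pi((1-\epsilon^2)e-2C\epsilon)$. Then eqs.~(\ref{Nlip}), (\ref{Nproj}) and (\ref{szego}) give, for $e<s_0$,
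\begin{equation}\label{lower}
\liminf_{T\to\infty}\frac{N_c^\cK(e)}{T}\geq\cN_c(e)-(e\epsilon^2+2C\epsilon)\,\tau(P)-e\,\tau(P-P')\,.
\end{equation}
Since $\theta(W(y)-w-\eta)\leq P'(y)\leq P(y)$, the errors vanish as $\epsilon,\eta\to0$. As $N_c\geq N_c^\cK$, this is one half of \eq{weyl}.

\medskip
For the upper bound we take instead $b=1$ above $w$ and $b=0$ below $w-\eta>0$, so that $B\psi=\psi$ on $\cD$. Let $s_0>4e$. Choose a smooth $0\leq\chi\leq1$, equal to one on $[0,s_0/2]$ and supported in $(-1,s_0)$. Given a normalized $\psi\in\cD$ with $\langle\psi,h_c\psi\rangle<e$, we set $\phi=\chi(h)\psi$. Since $h\leq h_c$,
\begin{equation}
\|\phi\|^2\geq1-2e/s_0\,.
\end{equation}
Moreover $(1-B)\phi=[\chi(h),B]\psi=O(1/T)$. The state $\phi$ lies in the range of $Q$, so the definition of $\Pi$ implies
\begin{equation}\label{close}
(1-t)\,\|\phi-\Pi\phi\|^2\leq\langle\phi,(1-B^2)\phi\rangle=O(1/T)\,.
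\end{equation}
To estimate the energy we write $u_j\phi=\chi(h)u_j\psi+[u_j,\chi(h)]\psi$. Both $[u_j,\chi(h)]$ and
\begin{equation}
h\,[u_j,\chi(h)]=[u_j,h\chi(h)]-[u_j,h]\,\chi(h)
\end{equation}
have norm $O(1/T)$. As $\chi^2\leq1$, we obtain $\langle\phi,h_c\phi\rangle\leq e+O(1/T)$. By \eq{close} the same holds for $\Pi\phi$ up to $o(1)$, because $h_c$ is uniformly bounded on the range of $Q$.

These estimates are uniform in $\psi$. For large $T$, the linear map $\psi\mapsto\Pi\chi(h)\psi$ is thus injective on any subspace of $\cD$ where $\langle h_c\rangle<e$, and
\begin{equation}
N_c(e)\leq N_c^\Pi\Big(\frac{e}{1-2e/s_0}+o(1)\Big)\,.
\end{equation}
We now use \eq{szego}, and then let $\eta\to0$ and $s_0\to\infty$. Here $P(y)\leq P'(y)\leq\theta(W(y)-w+\eta)$, so $\tau(P'-P)\to0$ because $w$ is regular. This completes the proof of \eq{weyl}.

\section{Application to the free energy at high temperature}

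\subsection{The ideal gas: $F(T)=\Lambda\cV T^2$}\label{sect.free}

The sum of $\varphi$ over the levels of $h_c$ equals $\int_0^\infty de\,|\varphi'(e)|N_c(e)$. By \eq{apriori} we have $N_c(e)\leq N(eT)\leq CeT$, and $e|\varphi'(e)|$ is integrable for both statistics. We can therefore take the limit (\ref{weyl}) inside the integral,
\begin{equation}\label{Z}
\frac1T\Tr_P\varphi(h_c)\;\to\; Z(c)\equiv\int_0^\infty de\,|\varphi'(e)|\,\cN_c(e)
=\int_0^\infty ds\int\frac{dy}{2\pi}\,\Tr_{P(y)}\varphi(h_c(s,y))\,.
\end{equation}
The subscript on a trace means that the operator is compressed to that subspace before applying $\varphi$.

For the ideal gas $F=-T\Tr_P\varphi(h)$ and $\cN_0(e)=e\,\tau(P)$. We conclude that, for every spin and mass and for every regular container,
\begin{equation}\label{free}
\lim_{T\to\infty}\frac{F(T)}{T^2}=-\frac{\zeta}{2\pi}\int_{-\infty}^\infty dy\,\rank P(y)=\Lambda\cV\,.
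\end{equation}
The middle expression is the free energy, divided by $T^2$, of chiral massless fields in one space dimension. The coordinate of this space is $y$, and the number of fields at the point $y$ is the number of eigenvalues of $W(y)$ above $w$. The other $d-1$ directions only label these fields, and their number does not grow with the temperature.

The quantum volume is in general different from $V$. To see this, take $n=2$ in \eq{tA}, so that $k_1=-k_2$ and ${\sf D}=1$. The function $(\cosh\frac\xi2-\frac{k\cdot\beta}{|k|}\sinh\frac\xi2)^{1-d}$ is the Jacobian of the map induced by a boost on the sphere, so its average is one. Hence, for every spin,
\begin{equation}\label{two}
\Vol\,[U_1(x)U_2(x)]=\int\dk\,\tilde U_1(-k)\tilde U_2(k)\left[\frac{a|k|/2}{\sinh(a|k|/2)}\right]^{d-1}.
\end{equation}
Now rescale the container, replacing $W$ by $W_L=U(x/L)$. The Fourier transform becomes $L^d\tilde U(Lk)$, so \eq{two} gives
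\begin{equation}
\cV\leq w^{-2}\Vol\,(W_L^2)\leq C\,L^{2d}/a^d\,,
\end{equation}
while $V\propto L^d$. Thus $\cV/V=O((L/a)^d)$, and \eq{Fsc} overestimates the coefficient of $T^2$ by an arbitrarily large factor when $L\ll a$.

\subsection{The thermodynamic limit}\label{sect.tl}

Consider now $L\to\infty$, with $V=L^dV_1$ and $V_1>0$. We assume that the surface $U=w$ has zero volume, while regularity of $w$ at finite $L$ is not needed. We will show that, for every $T_0>0$,
\begin{equation}\label{main2}
\lim_{L\to\infty}\;\sup_{T\geq T_0}\left|\frac{F(T)}{F_{\rm sc}(T)}-1\right|=0\,,\qquad\lim_{L\to\infty}\frac{\cV}{V}=1\,.
\end{equation}

Rescaling $k_l\to k_l/L$ in \eq{tA} produces a factor $L^d$ and replaces $a$ by $a/L$. As $a/L\to0$ at fixed $k_2,\dots,k_n$, \eq{kpq} gives $k_1\to-(k_2+\dots+k_n)$, while $j\to1$ and ${\sf D}\to1$. These limits are uniform on $|\beta|\leq1$. By dominated convergence,
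\begin{equation}\label{tL}
L^{-d}\,t_{W_L^n}(\beta)\to n_s\int d^dx\,U(x)^n\qquad(n\geq2)\,,
\end{equation}
uniformly in $\beta$. The norms of the $W_L$ are uniformly bounded, so these moments determine the limiting spectral distribution away from zero. It is the distribution of the values of $U$, which has no atom at $w$. This proves $\cV/V\to1$.

For the first statement it suffices to consider sequences with $L\to\infty$ and $T\to T_\infty$, where $T_0\leq T_\infty\leq\infty$. Set $v=L^dT$. Eqs.~(\ref{comm}), (\ref{HS1}) and (\ref{HS2}) become
\begin{equation}\label{inputs}
\|[h,W_L]\|=O\Big(\frac1{LT}\Big)\,,\qquad\|QW_L\|_2^2=O(v)\,,\qquad\|[Q,W_L]\|_2^2=O\Big(\frac{v}{LT}\Big)\,.
\end{equation}
By \eq{tL}, the analogue of \eq{limit} is
\begin{equation}\label{limitL}
\frac1v\Tr\,[\chi(h)W_L^n\chi(h)]\to n_s\int d^dx\,U^n\int_0^\infty\chi(s)^2\,n'(T_\infty s)\,ds\,,
\end{equation}
with $n'(\infty)=\kappa$. At $c=0$, estimates of this form and the bound on $\|W\|$ are the only properties of $W$ used in sect.~\ref{sect.count} and in app.~\ref{app}. The proof therefore applies with the following changes. Traces are divided by $v$, and the small parameter is $1/(LT)$. The operators $W(y)$ are replaced by the function $U$, the trace $\tau$ by $n_s\int d^dx$, and $ds$ by $n'(T_\infty s)\,ds$. The last measure has a bounded density, so the counting function is again Lipschitz. We obtain
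\begin{equation}
\frac{N(eT)}{v}\to n_sV_1\int_0^en'(T_\infty s)\,ds\,,
\end{equation}
and \eq{apriori} gives $N(eT)\leq Cev$.

Integrating against $|\varphi'(e)|$, we see that $F/(vT)$ and $F_{\rm sc}/(vT)$ have the same non-zero limit. This proves \eq{main2}. In particular $F/(VT^2)\to\Lambda$ when $L$ and $T$ go to infinity at any relative rate.

\subsection{Interactions: $F(T)=T^2\cF(g^2T^2)$}\label{sect.int}

We return to a fixed regular container, with $\cV>0$. Take any finite number of profiles $u_j$, which may overlap and need not commute with each other or with $P$. The positive operators
\begin{equation}
O_j=P\,u_j(\lambda_j+g_jH)u_j\,P\,,\qquad\lambda_j,g_j\geq0\,,
\end{equation}
measure a combination of particle number and energy in the cell described by $u_j$. Denoting second quantization by a hat, we consider the Hamiltonian
\begin{equation}\label{Hint}
{\bf H}=\hat H+\frac12\sum_j\hat O_j^{\,2}\,.
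\end{equation}
It is defined as a quadratic form on the finite-particle states built from $\cD$, and then closed. For $g_j=0$ it describes a smeared contact repulsion, including the self-energy. For $\lambda_j=0$ the particles interact through their energies.

Let $F=-T\log\Tr e^{-{\bf H}/T}$, and let $T\to\infty$ with $\lambda_j$ and $\gamma_j=g_jT$ fixed. We will show that, for both statistics and for all values of the couplings,
\begin{equation}\label{main3}
\lim_{T\to\infty}\frac{F(T)}{T^2}=-\min_{c_j\geq0}\Big[Z(c)+\frac12|c|^2\Big]\,,
\end{equation}
with $Z$ given by \eq{Z}. The function $Z$ is continuous, convex and strictly positive, so the minimum is attained at a single point and the limit is strictly negative. The proof follows Bogoliubov's method of the approximating Hamiltonian~\cite{Bog}.

The lower bound on $F$ comes from $(\hat O_j-Tc_j)^2\geq0$, which gives
\begin{equation}
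{\bf H}/T\geq\hat h_c-\tfrac12T|c|^2\,.
\end{equation}
By the min-max principle, $F\geq-T\Tr_P\varphi(h_c)-\frac12T^2|c|^2$. Eq.~(\ref{Z}) then shows that $\liminf F/T^2\geq-Z(c)-\frac12|c|^2$ for every $c$.

For the upper bound we use a trial state on the Fock space of the space $\cK$ of sect.~\ref{sect.count}. Recall that $\cK$ does not depend on $c$, that $\dim\cK=O(T)$, and that $h$ is uniformly bounded on $\cK$. Hence so are the $O_j$. For $\delta>0$ we define
\begin{equation}
Z_T(c)=\frac1T\Tr_\cK\varphi(\delta+h_c)\,,
\end{equation}
and we consider the Gibbs state, at unit temperature, of the one-particle operator $\delta+h_c$ compressed to $\cK$. Its occupation matrix $\rho=-\varphi'(\delta+h_c)$ satisfies $\|\rho\|\leq1/\delta$. We have
\begin{equation}\label{der}
\frac{\partial Z_T}{\partial c_j}=-\frac{\langle\hat O_j\rangle}{T}\leq0\,,
\end{equation}
and this derivative is bounded uniformly in $T$ and $c$.

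Let $c^T$ minimize $Z_T(c)+\frac12|c|^2$ over $c_j\geq0$. At the minimum,
\begin{equation}\label{self}
\langle\hat O_j\rangle=Tc_j^T\,.
\end{equation}
This holds also when $c^T_j=0$, since the minimum then requires $\langle\hat O_j\rangle\leq0$. Moreover $\frac12|c^T|^2\leq Z_T(0)\leq C_0$, where by \eq{apriori} $C_0$ is independent of $T$, $\delta$ and $\cK$.

We now use the variational inequality $F\leq\langle{\bf H}\rangle-TS$ in the state with $c=c^T$. Its entropy satisfies $S\geq\langle\hat h_c\rangle+TZ_T(c)$. Together with \eq{self}, this gives
\begin{equation}\label{trial}
F\leq-T^2\Big[Z_T(c^T)+\frac12|c^T|^2\Big]+\frac12\sum_j\Big(\langle\hat O_j^{\,2}\rangle-\langle\hat O_j\rangle^2\Big)\,.
\end{equation}
By Wick's theorem each variance equals $\Tr\,[\rho\,O_j(1\pm\rho)O_j]$, where $\rho$ is extended by zero outside $\cK$. This is at most $C\delta^{-1}(1+\delta^{-1})\dim\cK=O(T)$, and is negligible compared to $T^2$.

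It remains to compare $Z_T$ with $Z$. We have
\begin{equation}
Z_T(c)\geq\int_0^{s_0}de\,|\varphi'(e+\delta)|\,\frac{N_c^\cK(e)}{T}\,.
\end{equation}
We apply Fatou's lemma and \eq{lower}, and use $\cN_c(e)\leq e\,\tau(P)$ to control the dependence on $\delta$ and $s_0$. Given $\epsilon'>0$, we can choose first $\delta$ and $s_0$, and then $\epsilon$ and $\eta$, so that
\begin{equation}
\liminf_{T\to\infty}Z_T(c)\geq Z(c)-\epsilon'\qquad\text{whenever }|c|^2\leq2C_0\,.
\end{equation}
By \eq{der} the $Z_T$ have a common Lipschitz constant, so this inequality is uniform in $c$. Inserting it in \eq{trial} and letting $\epsilon'\to0$ proves \eq{main3}.

\medskip
For $g_j=0$, \eq{main3} says that a fixed repulsion of any strength changes the coefficient of the $T^2$ law but not its exponent.

The case closer to string theory is $\lambda_j=0$ and $g_j=g$. Let $\gamma=gT$ and $A_j(y)=P(y)u_j(y)^2P(y)$. On the range of $P(y)$ the compression of $h_c(s,y)$ is $s(1+\gamma\,c\cdot A)$, so the integral over $s$ in \eq{Z} can be done. Setting $c=\gamma z$, we find that $F/T^2$ tends to
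\begin{equation}\label{calF}
\cF(\gamma^2)=\max_{z_j\geq0}\Big\{\Lambda\Vol\big[(1+\gamma^2z\cdot A)^{-1}\big]-\frac12\gamma^2|z|^2\Big\}\,,
\end{equation}
where the inverse is taken on the range of $P(y)$. The expression in braces is concave, and it is stationary when
\begin{equation}
z_j=-\Lambda\Vol\big[A_j(1+\gamma^2z\cdot A)^{-2}\big]\,.
\end{equation}
The $A_j$ are bounded and $\cV$ is finite, so the right-hand side is analytic in $\gamma^2z$ near zero. The implicit function theorem gives a solution analytic in $\gamma^2$. For small real $\gamma$ it satisfies $z_j\geq0$, and is therefore the maximum. Thus $\cF$ has a power series with a non-zero radius of convergence, and in the scaling limit
\begin{equation}\label{genus}
F(T)\simeq T^2\sum_{k=1}^\infty\Lambda_k\,(g^2T^2)^{k-1}\,.
\end{equation}
The first coefficients are
\begin{equation}
\Lambda_1=\Lambda\cV\,,\qquad\Lambda_2=\frac{\Lambda^2}{2}\sum_j(\Vol A_j)^2\,,\qquad
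\Lambda_3=\Lambda^3\Vol\Big[\Big(\sum_jA_j\Vol A_j\Big)^2\Big]\,.
\end{equation}
Eq.~(\ref{genus}) has the same dependence on $T$ and $g$ as \eq{AWk}, order by order, with finite coefficients. Eq.~(\ref{calF}) remains valid at all values of $gT$, including those where the higher orders are as large as the first.

\medskip
Some remarks on related work are in order. The closest treatment of confinement that we know is that of Franchino-Vi\~nas and Mignemi~\cite{FVM}. They use the spinless representation (\ref{x}) at $m=0$, with a different Hamiltonian, to study a field between two parallel plates. In that geometry a single coordinate has to be diagonalized, which is not possible for a bounded region. Weakly interacting Bose gases with a generalized uncertainty principle have been studied in ref.~\cite{Bou}, where the deformation gives corrections to the usual Bogoliubov theory.

On the mathematical side, the passage from moments to eigenvalue distributions in app.~\ref{app} is Widom's approach to Szeg\H{o}'s theorem~\cite{Widom}, recently extended to non-commutative geometry in ref.~\cite{HM}. General semiclassical Weyl laws for non-commutative spaces are given in ref.~\cite{Ponge}. There the Hamiltonian has a compact resolvent and a Weyl law is part of the hypotheses. In our problem $H$ has a continuous spectrum, the levels are produced by the wall, and the trace $\tau$ has to be found.

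\section{Conclusions}

The $T^2$ behavior of a gas with deformed Poincar\'e symmetry is a property of the quantum theory, and does not depend on a rule for the cells of phase space. It holds already in a container of finite size, for any shape, spin and mass. Its origin is that at large momenta the coordinates take the form (\ref{xy}), so that a bounded region supports a fixed set of one-dimensional fields. Their total length defines the quantum volume. For containers of size comparable to $a$ this volume depends on the whole profile $U$, as one expects when the coordinates do not commute. For large containers it reduces to the ordinary volume.

The law is also stable under the interactions (\ref{Hint}), and a coupling to the energy reproduces the powers of $T$ found by Atick and Witten at every genus. We stress that this interaction is a model, which we have taken to be repulsive so that the partition function exists. We do not claim that the $\Lambda_k$ are those of string theory. Computing them in string theory would require a derivation of the deformed algebra and of its interactions from the world-sheet, which remains an open problem.

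\appendix

\section{The spectrum of the truncated operators}\label{app}

Here we prove \eq{szego}. We call $W$ and the $u_j$ position letters. Let $q$ be a non-commutative polynomial in $h$ and in the position letters, such that each monomial contains at least one position letter. We denote by $q_T$ the result of the substitutions $h\to Qh$, $W\to QWQ$, $u_j\to Qu_jQ$. We denote by $q_\infty$ the result of $h\to s$, $W\to W(y)$, $u_j\to u_j(y)$. For an operator-valued function $Y(s,y)$ we write $\bar\tau(Y)=\int_0^{s_0}ds\,\tau(Y)$.

The first step is
\begin{equation}\label{mom}
\frac1T\Tr\,(q_Tq'_T)\to\bar\tau(q_\infty q'_\infty)\,.
\end{equation}
If $A$ is a position letter, eqs.~(\ref{HS1}) and (\ref{HS2}) give $\|AQ\|_2=O(\sqrt T)$ and $\|[Q,A]\|_2=O(1)$. Since $Qh=s_0Q-\int_0^{s_0}ds\,\theta(s-h)$, we also have $\|[Qh,A]\|_2=O(1)$. In each monomial of $q_Tq'_T$ we move to the left all the factors $Q$ and $Qh$ that lie between position letters. The last letter stays next to a $Q$, so by the Cauchy-Schwarz inequality each commutator changes the trace by $O(\sqrt T)$. The remaining trace is given by eqs.~(\ref{limit}) and (\ref{tau}), which proves \eq{mom}.

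We say that a uniformly bounded family $Y_T$ has the bounded limit $Y(s,y)$ if, for every $\epsilon>0$, there is a polynomial $q$ as above with
\begin{equation}
\limsup_{T\to\infty}\frac1T\|Y_T-q_T\|_2^2<\epsilon\,,\qquad\bar\tau\big(|Y-q_\infty|^2\big)<\epsilon\,.
\end{equation}
Limits are compatible with sums, adjoints and multiplication by $Qh$. They are also compatible with products, since
\begin{equation}
\|Y_TY_T'-q_Tq'_T\|_2\leq\|Y_T-q_T\|_2\,\|Y'_T\|+\|q_T\|\,\|Y'_T-q'_T\|_2\,,
\end{equation}
and we can choose first $q$ and then $q'$. By \eq{mom} and the Cauchy-Schwarz inequality, $T^{-1}\Tr(Y_TY'_T)\to\bar\tau(YY')$.

The second step concerns functions of a self-adjoint $Y_T$ with limit $Y$. Define the positive measures $\sigma_T$ and $\sigma$ by
\begin{equation}
\int G\,d\sigma_T=\frac1T\Tr\,[Y_T^2G(Y_T)]\,,\qquad\int G\,d\sigma=\bar\tau[Y^2G(Y)]\,.
\end{equation}
They are supported in a fixed interval and their moments converge, so $\sigma_T\to\sigma$ weakly. Let $G$ be bounded, vanishing near zero, and continuous except at finitely many points that are not atoms of $\sigma$. For any polynomial $r$,
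\begin{equation}
\frac1T\|G(Y_T)-Y_T\,r(Y_T)\|_2^2\to\int\Big|\frac{G(\lambda)}{\lambda}-r(\lambda)\Big|^2d\sigma(\lambda)=\bar\tau\big(|G(Y)-Y\,r(Y)|^2\big)\,.
\end{equation}
The right-hand side can be made arbitrarily small, so $G(Y_T)$ has the limit $G(Y)$.

We can now treat the operators of \eq{Pi}. The difference $QW^nQ-(QWQ)^n$ has Hilbert-Schmidt norm $O(1)$, so $QW^nQ$ has the limit $W(y)^n$. We approximate $b(\lambda)^2$ within $\epsilon|\lambda|$ by a polynomial without constant term. The error in $QB^2Q$ then has Hilbert-Schmidt norm at most $\epsilon\|WQ\|_2$, and the error in $B(y)^2$ is bounded in the same way. Hence $QB^2Q$ has the limit $B(y)^2$. By the second step $\Pi$ has the limit $P'(y)$, unless $t$ is one of the countably many atoms.

Finally $u_jhu_j=hu_j^2+[u_j,h]u_j$, and $\|[u_j,h]u_jQ\|_2=O(T^{-1/2})$. It follows that $\Pi(1+h_c)\Pi$ has the limit $P'(y)(1+h_c(s,y))P'(y)$. We apply the second step once more, with $G$ the characteristic function of the interval $(1/2,1+e)$. The endpoint $1+e$ is not an atom, because $\cN'_c$ is continuous by \eq{Nlip} applied to $P'$. The trace of $G^2$ is $N_c^\Pi(e)$. Divided by $T$, it converges to the corresponding value of $\bar\tau$, which for $e<s_0$ is $\cN'_c(e)$. This is \eq{szego}.

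\end{document}
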